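\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{On the order of a $k$-net embedded in a projective plane of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field $\K$ of characteristic $p>0$, the plane $PG(2,\K)$ contains $k$-nets of $p$-power order for every $k$. We prove that for $p\geq 5$ and $k\geq 6$ the order $n$ of every embedded $k$-net is close to such an order: it differs by less than $n/(p-2)$ from a power of $r$, where $\F_r$ is the field generated by the cross-ratios of the net. No relation between $n$ and $p$ is assumed. We also obtain a gap theorem for finite planes. If $q$ is odd and $k\geq 4$, a $k$-net in $PG(2,q)$ either consists of $k$ parallel classes of $AG(2,q)$ or has order at most $(q-1)/(k-2)$. For $k\geq 6$ this holds for every $q$, with the bound $(q-1)/(r-1)$, while nets of order $q/r$ exist.
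\end{abstract}

\section{Introduction}
A $k$-net of order $n$ in the projective plane $PG(2,\K)$ is formed by $k$ disjoint sets of $n$ lines, its components, such that through the common point of two lines from different components there passes exactly one line of every component. These $n^2$ common points are the points of the net. We always assume $n\geq 2$ and $k\geq 4$, so that $n\geq k-1$.

In characteristic zero the number of components is small. Yuzvinsky \cite{ys2004} proved $k\leq 5$, and Stipins \cite{sj} lowered this to $k\leq 4$; see also \cite{py,ys2009}. Korchm\'aros, Nagy and Pace \cite{knp} showed that four concurrent lines from four given components have a constant cross-ratio, which is a root of unity. They deduced that $k\leq 4$ also holds in characteristic $p>3^{\varphi(n^2-n)}$. Further results on embedded $4$-nets are found in \cite{bkn}.

When $p$ is not large compared with $n$, there is no bound on $k$. Affine subplanes, and more generally the construction due to Lunardon described in \cite[Example 5.3]{knp}, give nets with arbitrarily many components. All these nets have $p$-power order, and the basic question is which other orders can occur.

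Our main result, Theorem \ref{main}, answers this question asymptotically for $k\geq 6$ and $p\geq 5$. Let $\F_r$ be the field generated by the cross-ratios of the net, and let $s$ be the smallest power of $p$ with $s\geq k-2$. Then there is a power $Q$ of $r$ such that
\[|n-Q|<\frac{p}{p-2}\cdot\frac{n}{s}.\]
Thus $n=(1+O(1/\max\{p,k\}))\,Q$, with an absolute implied constant, over every field and for every order. We fall short of proving $n=Q$, and the theorem does not cover $k\leq 5$ or $p\leq 3$.

For finite planes we can also treat $4$-nets, $5$-nets and small characteristics. The known non-existence result \cite[Theorem 4.4]{knp} requires $\gcd(n(n-1),q-1)\leq 2$. Our Theorem \ref{gap} states that, for $q$ odd, no $k$-net in $PG(2,q)$ has order strictly between $(q-1)/(k-2)$ and $q$. For $k\geq 6$, the same holds for every $q$ with $r-1$ in place of $k-2$. Example \ref{linear} shows that $r-1$ cannot be replaced by $r$.

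The key idea for Theorem \ref{main} is to compare a net with its images under the powers of the Frobenius map. We construct polynomial maps of small degree which send each line of the net to the $p^j$-th power of its coordinate vector, and we do so for every $j$. Small degree forces these maps to be orthogonal to $(x_0^{p^j},x_1^{p^j},x_2^{p^j})$ when $p^j$ is well below $n$, and prevents this when $p^j$ is large. The transition can only take place when $p^j$ is close to $n$.

We work throughout with the pencil of curves associated with the net, which is recalled in Section \ref{pencil}. Counting the lines of the net against an inflection polynomial of this pencil, as we do in Section \ref{frob}, follows \cite{py,sj,ys2009}. Equations of the form $\sum x_if_i^p$ are familiar from the work of Pardini \cite{pardini} and Hefez \cite{hefez} on smooth non-reflexive curves, and the condition studied in Section \ref{finite} is Frobenius non-classicality in the sense of \cite{hv}.

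\section{The pencil of a $k$-net and its tangent lines}
\label{pencil}
Since the ground field may be extended, we assume that $\K$ is algebraically closed, of characteristic $p>0$. Put $x=(x_0,x_1,x_2)$. A \emph{vector of degree $d$} is a triple $u$ of forms of degree $d$ in $\K[x]$. It is \emph{primitive} if its coordinates have no common factor. We use the ordinary scalar and cross products. For a power $Q$ of $p$, we write $u^{[Q]}$ for the vector of the $Q$-th powers of the coordinates; for constant vectors, negative powers of $p$ are also allowed. For $\xi\in\K^3$, let $\partial_\xi=\xi\cdot\nabla$. The line with coordinate vector $a$, as well as the linear form $a\cdot x$, is denoted by $\ell_a$.

Let $\lambda_1,\ldots,\lambda_k$ be the components of a $k$-net of order $n$. The product of the lines in $\lambda_i$ is a form of degree $n$, and these $k$ forms belong to a pencil; see \cite[Section 2]{knp}. Let $F$ and $G$ be the first two of them. For $t=(t_0,t_1)$ put $F_t=t_0F+t_1G$, and let $F_{t^{(i)}}$ be the form belonging to $\lambda_i$. The same notation is used for any pair $\beta=(\beta_0,\beta_1)$ of forms or vectors: $\beta_t=t_0\beta_0+t_1\beta_1$. In particular, with
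\[v=(G,-F)\]
we have $\beta_v=G\beta_0-F\beta_1$ and $F_v=0$. On every line of $\lambda_i$, the pair $v$ is proportional to $t^{(i)}$.

At a point $P$ of the net, $\nabla F(P)$ and $\nabla G(P)$ form a basis of the vectors orthogonal to $P$, and $\nabla F_{t^{(i)}}(P)$ is a coordinate vector of the line of $\lambda_i$ through $P$. Hence the cross-ratios of the net are those of the points $t^{(i)}$ of the projective line. They are roots of unity by \cite[Proposition 4.1]{knp}, so they generate a finite field $\F_r$. Clearly $k\leq r+1$.

\begin{lemma}
\label{vanish}
Let $f$ be a form vanishing at every point of the net.
\begin{enumerate}
\item[\rm(i)] $f=Gf_0-Ff_1$ with forms $f_0,f_1$ of degree $\deg f-n$. In particular, $f=0$ if $\deg f<n$.
\item[\rm(ii)] If $f$ vanishes to order at least $2$ at every point of the net and $\deg f<2n$, then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
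The curves $F=0$ and $G=0$ meet transversally in the points of the net, so (i) is Noether's theorem. In (ii), $f$ has $2n$ zeros on each line of $\lambda_1$, counted with multiplicity. Hence $F$ divides $f$, and (i) applies to $f/F$.
\end{proof}

\begin{lemma}
\label{power}
Let $u\neq 0$ be a vector. Then $x\cdot u^{[p]}\neq 0$. If $u$ is primitive and $u\times\partial_\xi u=0$ for every $\xi$, then the coordinates of $u$ are $p$-th powers.
\end{lemma}
\begin{proof}
The gradient of $x\cdot u^{[p]}$ is $u^{[p]}$. For the second assertion, $\partial_\xi u=fu$ where $f$ is a polynomial since $u$ is primitive. Comparing degrees gives $f=0$.
\end{proof}

The tangent lines of the curves in the pencil are described by the vector
\[\omega=G\nabla F-F\nabla G\]
of degree $2n-1$. It satisfies $x\cdot\omega=0$, and it only changes by a constant factor if another basis of the pencil is used. Therefore, on a line $\ell_a\in\lambda_i$,
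\begin{equation}
\label{online}
\omega=c\,F_{t^{(j)}}\,\frac{F_{t^{(i)}}}{\ell_a}\;a\qquad (j\neq i,\ c\in\K^*).
\end{equation}
Write $\omega=h\omega_0$ with $\omega_0$ primitive. Every point of the net is an isolated zero of $\omega$ of order $1$. Thus $h$ does not vanish there, while $\omega_0$ vanishes to order exactly $1$. By Lemma \ref{vanish},
\begin{equation}
\label{degh}
\deg\omega_0\geq n,\qquad \deg h\leq n-1.
\end{equation}
Moreover, $\omega_0=\alpha_v$ for a pair $\alpha$ of vectors. Then $G(h\alpha_0-\nabla F)=F(h\alpha_1-\nabla G)$, and the vectors in brackets have degree $n-1$. So both are zero, that is,
\begin{equation}
\label{alpha}
h\alpha_t=\nabla F_t.
\end{equation}

\section{Nets with at least six components and the Frobenius map}
\label{frob}
In this section, $k\geq 6$. Let $\E$ be the function field of $PG(2,\K)$ and put $\phi=F/G$. As $\nabla\phi=\omega/G^2\neq 0$, the field $\mathbb{L}=\E^p(\phi)$ has degree $p$ over $\E^p$. It consists of those $g\in\E$ for which $dg\wedge d\phi=0$.

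\begin{proposition}
\label{prA}
The ratios of the coordinates of $\omega_0$ lie in $\mathbb{L}$. Moreover,
\[\omega_0=x\times A^{[R]},\]
where $R\geq p$ is a power of $p$ and $A$ is a primitive vector which is not a $p$-th power.
\end{proposition}
\begin{proof}
For $\xi\in\K^3$ put $X=\xi\times\omega$. Along a line $\ell_a$ of the net, $\omega$ is proportional to $a$ and $X$ is tangent to $\ell_a$. Hence $\omega\times(X\cdot\nabla)\omega$ vanishes on all $kn$ lines. Its degree is $6n-4$, so it is zero. The vectors $X$ span the orthogonal complement of $\omega$. Therefore $dg\wedge d\phi=0$ for every ratio $g$ of two coordinates of $\omega$, which is the first assertion.

Write $\omega_0=f\gamma$ with $f$ a form and $\gamma\in\mathbb{L}^3$, and let a prime denote the derivation $d/d\phi$ of $\mathbb{L}$, whose field of constants is $\E^p$. By the chain rule,
\[\det(\omega_0,\partial_\xi\omega_0,\partial_\xi^2\omega_0)=f^3\det(\gamma,\gamma',\gamma'')\,(\partial_\xi\phi)^3=H\,(\omega_0\cdot\xi)^3,\]
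where the rational function $H$ does not depend on $\xi$. The left hand side is a polynomial in $x$ and $\xi$, and $\omega_0$ is primitive. By Gauss' lemma $H$ is a polynomial. Its degree is $-3$, whence $H=0$. Thus the Wronskian of the coordinates of $\gamma$ vanishes, and they are linearly dependent over $\E^p$. This gives a primitive vector $A$ with $A^{[p]}\cdot\omega_0=0$.

The vector $x\times A^{[p]}$ does not vanish along any irreducible curve, since otherwise all coordinate ratios would be $p$-th powers in the function field of that curve. So it is primitive, and it equals $\omega_0$ up to a constant. By (\ref{degh}), $A$ is not constant. It remains to extract $p$-th roots from $A$ as long as possible.
\end{proof}

Along a line $\ell_a\in\lambda_i$, the gradient of $F_{t^{(i)}}$ is proportional to $a$. We need the following variant of this property.

\begin{definition*}
Let $j$ be an integer and put $\tau^{(i)}=(t^{(i)})^{[p^j]}$. A \emph{twisted gradient} of level $j$ and degree $b$ is a pair $\beta=(\beta_0,\beta_1)$ of vectors of degree $b$ such that
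\begin{enumerate}
\item[(G1)] $\beta_{\tau^{(i)}}\times a^{[p^j]}$ vanishes on $\ell_a$, for every $i$ and every $\ell_a\in\lambda_i$;
\item[(G2)] $\beta_0(P)$ and $\beta_1(P)$ are linearly independent at every point $P$ of the net;
\item[(G3)] the six coordinates of $\beta$ have no common factor.
\end{enumerate}
\end{definition*}

If a pair satisfies (G1) and (G2), then no line of the net is a common factor of its coordinates. Removing the common factor therefore gives a twisted gradient. Also, if $(\beta')^{[p]}$ is a twisted gradient of level $j$ then $\beta'$ is one of level $j-1$. For $p\geq 5$ put
\[B=\frac{n-1}{p-2},\qquad\mbox{so that}\quad 3B<n.\]

\begin{proposition}
\label{start}
If $p\geq 5$ then there is a twisted gradient of level $-1$ and degree at most $B$.
\end{proposition}
\begin{proof}
For a derivation $\partial$, let $S_\partial(g)=\partial^3g/\partial g-\frac32(\partial^2g/\partial g)^2$ be the Schwarzian derivative. A direct computation shows that, with $W=V\partial U-U\partial V$,
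\begin{equation}
\label{schwarz}
S_\partial(U/V)=\frac{\partial^2W}{W}-\frac32\left(\frac{\partial W}{W}\right)^2+2\,\frac{\partial^2U\,\partial V-\partial U\,\partial^2V}{W}.
\end{equation}
We take $\partial=\partial_\xi$ and regard the coordinates of $\xi$ as indeterminates.

Since $x\cdot\omega_0=0$, Lemma \ref{power} shows that some ratio $u=U/V$ of two coordinates of $\omega_0$ is not in $\E^p$. Then $\mathbb{L}=\E^p(u)$. Let $D=d/du$. By Proposition \ref{prA}, both $U$ and $V$ have the form $x\cdot y^{[p]}$ for a vector $y$. Hence $\partial^2U=\partial^2V=0$ and $S_\partial(u)=0$. The chain rule for the Schwarzian derivative gives
\[S_\partial(\phi)=S_D(\phi)\,(\partial u)^2=H\,(\omega\cdot\xi)^2\]
with $H$ independent of $\xi$. By (\ref{schwarz}), $(\omega\cdot\xi)^2S_\partial(\phi)=Hh^4(\omega_0\cdot\xi)^4$ is a polynomial of degree $4n-4$ in $x$. So $Hh^4$ is a polynomial, and its degree is negative by (\ref{degh}). Therefore $S_D(\phi)=0$.

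It follows that $\phi$ is a fractional linear function of $u$ over $\E^p$. This is clear when $D^2\phi=0$. Otherwise $z=-2D\phi/D^2\phi$ satisfies $Dz=1$ and $D(z^2D\phi)=0$, so that $z=u+c_1$ and $\phi=c_2+c_3/z$ with $c_1,c_2,c_3\in\E^p$.

Clearing denominators, we obtain a pair $\beta$ of vectors of some degree $b$ satisfying (G3), and a form $Z\neq 0$, such that
\[x\cdot\beta_0^{[p]}=ZF,\qquad x\cdot\beta_1^{[p]}=ZG.\]
Then $\beta_0^{[p]}=\nabla(ZF)$ and $\beta_1^{[p]}=\nabla(ZG)$. This implies (G1) for level $-1$. Together with (G3), it also shows that $Z$ is square-free. Modulo an irreducible factor $\Gamma$ of $Z$, both gradients are multiples of $\nabla Z$. Hence $\Gamma$ divides $\beta_0\times\beta_1$, and $\Gamma^p$ divides
\[x\times(\beta_0\times\beta_1)^{[p]}=Z^2\omega.\]
Consequently $Z^{p-2}$ divides $h$. In particular, $Z$ does not vanish at any point of the net, which gives (G2). Finally $\deg Z\leq B$ by (\ref{degh}), and $pb=n-1+\deg Z\leq (p-1)B$.
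\end{proof}

\section{The descent of a twisted gradient}
\label{descent}
In this section, $k\geq 6$, $p\geq 5$, and $\beta$ is a twisted gradient of level $j$ and degree $b\leq B$. Our aim is to pass to level $j-1$ without exceeding the bound $B$.

Call the level $j$ \emph{matched} if there is a projectivity of the line which takes $\tau^{(i)}$ to $t^{(i)}$ for every $i$, and \emph{almost matched} if there is one which does so for at least $k-1$ values of $i$. For $\tau\in\K^2$ and $\xi\in\K^3$ put
\[T_\tau(\xi)=\beta_\tau\times\partial_\xi\beta_\tau.\]
This vector is quadratic in $\tau$, linear in $\xi$, and of degree $2b-1<n$ in $x$. By (G1),
\begin{equation}
\label{Tline}
T_{\tau^{(i)}}(\xi)=0\quad\mbox{whenever $x$ and $\xi$ lie on the same line of $\lambda_i$.}
\end{equation}
Differential forms in this section are rational forms on $\K^3$.

\begin{lemma}
\label{matched}
If $T\neq 0$ then the level $j$ is almost matched. If it is not matched and $i$ is the exceptional index, then $T_{\tau^{(i)}}=0$.
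\end{lemma}
\begin{proof}
Evaluate one coordinate of $T_\tau(\xi)$ at a point $P$ of the net. By Euler's formula the result vanishes for $\xi=P$. Hence it equals $\xi\cdot\nabla F_{C(\tau)}(P)$, where $C=(C_0,C_1)$ is a pair of binary quadratic forms. From (\ref{Tline}),
\begin{equation}
\label{Ccond}
C(\tau^{(i)})\in\K\,t^{(i)}\qquad\mbox{for } i=1,\ldots,k.
\end{equation}
This condition depends neither on $P$ nor on the coordinate. By Lemma \ref{vanish}, a non-zero pair $C$ actually occurs.

Suppose that $M\in GL(2,\K)$ takes $\tau^{(i)}$ to a multiple of $t^{(i)}$ for exactly $k-1$ values of $i$. The cubic form $\det(C(\tau),M\tau)$ has $k-1$ distinct zeros, so $C(\tau)=l(\tau)M\tau$ with $l$ linear. By (\ref{Ccond}), $l$ vanishes at the exceptional $\tau^{(i)}$. Thus $T_{\tau^{(i)}}$ vanishes at every point of the net, and it is zero. This proves the second assertion.

Assume now that the level is not almost matched. Then every non-zero solution of (\ref{Ccond}) has coprime coordinates. Indeed, otherwise $C(\tau)=l(\tau)M\tau$ for a matrix $M\neq 0$ with $M\tau^{(i)}\in\K t^{(i)}$ for at least $k-1$ values of $i$, and such a matrix cannot have rank $1$. For two solutions $C$ and $C'$, the quartic form $\det(C,C')$ has $k$ distinct zeros. So all solutions are constant multiples of one of them.

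Since $p$ is odd, we may change the coordinates $\tau$, and the pair $\beta$ accordingly, in such a way that the coprime quadratic forms $C_0,C_1$ span the same space as $\tau_0^2,\tau_1^2$. Then the coefficient of $\tau_0\tau_1$ in $T_\tau$ vanishes at every point of the net, whence
\[\beta_0\times d\beta_1+\beta_1\times d\beta_0=0.\]
Taking scalar products with $\beta_0$ and $\beta_1$ shows that $d\beta_0$ and $d\beta_1$ are combinations of $\beta_0$ and $\beta_1$. Substituting back, we find $1$-forms $\nu,\eta_0,\eta_1$ with
\[d\beta_0=\nu\beta_0+\eta_0\beta_1,\qquad d\beta_1=\eta_1\beta_0+\nu\beta_1.\]
From $d^2=0$ we get both $d\nu=\eta_0\wedge\eta_1$ and $d\nu=\eta_1\wedge\eta_0$. Hence $\eta_0\wedge\eta_1=0$. As $T_\tau=(\tau_0^2\eta_0-\tau_1^2\eta_1)\,\beta_0\times\beta_1$, the coefficients of $\tau_0^2$ and $\tau_1^2$ in any coordinate of $T_\tau$ are polynomial $1$-forms with zero wedge product. But they are linearly independent at a point of the net where $C\neq 0$, a contradiction.
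\end{proof}

Suppose that $T\neq 0$. After a constant linear change of the pair $\beta$ and of the parameters $\tau^{(i)}$, which is to be undone at the end, we may assume that $\tau^{(i)}$ is proportional to $t^{(i)}$ for all $i$ apart from the exceptional index, if there is one.

\begin{lemma}
\label{ode}
With this normalization, there are a $1$-form $\nu$ and a non-zero triple $w$ of homogeneous rational functions of degree $b-n$ such that
\begin{equation}
\label{eqode}
d\beta_\tau=\nu\,\beta_\tau+dF_\tau\; w\quad\mbox{for all }\tau,\qquad dw=\nu\, w.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{Tline}), the vector $T_v(\xi\times\omega)$ vanishes on the lines of at least five components. Its degree is $4n+2b-2<5n$, so it is zero. Since $\omega_0$ is primitive, this means that $T_v(\xi)=(\omega_0\cdot\xi)\,Y$ for a polynomial vector $Y$. At a point of the net, $T_v$ vanishes to order at least $2$ and $\omega_0$ to order $1$. Hence $Y$ vanishes there, and $Y=y_v$ for a pair $y$ of vectors. Thus
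\[T_\tau(\xi)-(\alpha_\tau\cdot\xi)\,y_\tau\]
is a quadratic form in $\tau$ which vanishes for $\tau=(G,-F)$. Its coefficients have degree $2b-1<n$, and $F,G$ are coprime of degree $n$. Therefore it vanishes identically.

It follows that $\beta_\tau\cdot y_\tau=0$ for all $\tau$. The pairs $y$ with this property form a $3$-dimensional space over $\K(x)$, and so they are exactly the pairs $(\beta_0\times w',\beta_1\times w')$. With $w=w'/h$, Equation (\ref{alpha}) gives
\begin{equation}
\label{Tw}
T_\tau(\xi)=(\partial_\xi F_\tau)\;\beta_\tau\times w.
\end{equation}
Hence $w\neq 0$, and $\partial_\xi\beta_\tau-(\partial_\xi F_\tau)w$ is a multiple of $\beta_\tau$ for every $\tau$. By linearity the factor does not depend on $\tau$. This proves the first equation in (\ref{eqode}).

Differentiating it, we obtain $d\nu\,\beta_\tau=dF_\tau\wedge(dw-\nu w)$. In particular, $d\nu\wedge dF=d\nu\wedge dG=0$. So $d\nu=\sigma\Omega$ for a function $\sigma$, where $\Omega=dF\wedge dG\neq 0$, and
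\begin{equation}
\label{dw}
dw-\nu w=\sigma\,(\beta_0\,dG-\beta_1\,dF).
\end{equation}
We have to show that $\sigma=0$. Differentiating (\ref{dw}) gives
\[3\sigma\Omega\, w=-d\sigma\wedge(\beta_0\,dG-\beta_1\,dF).\]
Assume $\sigma\neq 0$. As $p\neq 3$, we then have $w=f\beta_0+g\beta_1$, where the form $\eta=f\,dF+g\,dG$ satisfies $d\sigma=-3\sigma\eta$. Thus $\eta$ is closed. On the other hand, substituting $w=f\beta_0+g\beta_1$ in (\ref{dw}) yields
\[df=\sigma\,dG-f\eta,\qquad dg=-\sigma\,dF-g\eta.\]
Hence $0=d\eta=df\wedge dF+dg\wedge dG=-2\sigma\Omega$, a contradiction.
\end{proof}

Let $\langle\beta\rangle$ denote the $2$-dimensional subspace of $\K(x)^3$ spanned by $\beta_0$ and $\beta_1$.

\begin{proposition}
\label{step}
There is a twisted gradient $\beta'$ of level $j-1$ and degree at most $B$ for which one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\beta=(\beta')^{[p]}$.
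\item[\rm(b)] The level $j$ is almost matched, and $\langle\beta\rangle=\langle(\beta')^{[p]}\rangle$.
\item[\rm(c)] The level $j$ is matched, and $\langle\beta\rangle\cap\langle(\beta')^{[p]}\rangle$ contains a non-zero vector of degree $n+b$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $T=0$ then $\partial_\xi\beta_\tau=f\beta_\tau$ with $f$ independent of $\tau$. By (G3), $f$ is a polynomial, and hence $f=0$. This gives (a).

Let $T\neq 0$, and apply Lemma \ref{ode}. Write $w=f\pi_0$ with $\pi_0$ a primitive vector. From $dw=\nu w$ and Lemma \ref{power}, $\pi_0$ is a $p$-th power and $\nu=df/f$. Now (\ref{eqode}) reads
\[d\,(\beta_\tau/f-F_\tau\pi_0)=0.\]
So the coordinates of $\beta_\tau/f-F_\tau\pi_0$ are $p$-th powers. By (G3), a zero of $f$ gives a pole of the same order for one of these coordinates. Hence $f=N^p/\Theta$ with coprime forms $N$ and $\Theta$. Put $\pi=N^p\pi_0=\Theta w$ and
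\[\gamma_\tau=\Theta\beta_\tau-F_\tau\pi.\]
Then $\gamma$ is a pair of vectors of degree $b+\theta$, where $\theta=\deg\Theta$, and all its coordinates are $p$-th powers.

We check (G1) and (G2) for $\gamma$. Let $P$ be a point of the net. By (\ref{Tw}), $\beta_0\times w$ and $\beta_1\times w$ are regular at $P$, and by (G2) so is $w$. Hence $\Theta(P)\neq 0$, and (G2) follows from $\gamma(P)=\Theta(P)\beta(P)$. If $\tau^{(i)}$ is proportional to $t^{(i)}$ then $\gamma_{\tau^{(i)}}=\Theta\beta_{\tau^{(i)}}$ on the lines of $\lambda_i$. If $i$ is exceptional then $\beta_{\tau^{(i)}}\times\pi=0$ by Lemma \ref{matched} and (\ref{Tw}), so that $\gamma_{\tau^{(i)}}\times\beta_{\tau^{(i)}}=0$. Since $\beta_{\tau^{(i)}}$ does not vanish identically on a line of the net, (G1) holds in both cases.

Removing the common factor of $\gamma$ and taking $p$-th roots, we get a twisted gradient $\beta'$ of level $j-1$ and degree at most $(b+\theta)/p$. If there is an exceptional index then $\pi\in\langle\beta\rangle$, and (b) holds. Otherwise (c) holds, because $\gamma_v=\Theta\beta_v$.

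It remains to estimate $\theta$. Let $\Gamma$ be an irreducible factor of $\Theta$ of multiplicity $e$. Some coordinate $\pi_l$ of $\pi$ is not divisible by $\Gamma$. From $d\gamma_\tau=0$, the vectors $\pi_l\nabla F$ and $\pi_l\nabla G$ are gradients of forms divisible by $\Gamma^e$. Therefore $\Gamma^{2e-1}$ divides the non-zero vector $\nabla F\times\nabla G$. Furthermore, $\Theta\,\beta_\tau\times\pi=\gamma_\tau\times\pi$ is a $p$-th power, and hence it is divisible by $\Gamma^p$. If $e<p$, it follows that $\Gamma^{p-e}$ divides $\beta_0\times\pi$ and $\beta_1\times\pi$, and thus also $\beta_0\times\beta_1$. Let $\delta$ be the sum of the degrees of the distinct irreducible factors of $\Theta$. We have shown that
\[2\theta-\delta\leq 2(n-1),\qquad p\delta-\theta\leq 2b.\]
Eliminating $\delta$ gives $(2p-1)\theta\leq 2p(n-1)+2b\leq 2(p-1)^2B$. So $\theta\leq(p-1)B$, and $(b+\theta)/p\leq B$.
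\end{proof}

\section{The order of a net with at least six components}
\label{order}
We are now in a position to prove the main result.

\begin{theorem}
\label{main}
Let $k\geq 6$, and let a $k$-net of order $n$ be embedded in a projective plane over a field of characteristic $p\geq 5$. Let $\F_r$ be the field generated by its cross-ratios, and $s$ the smallest power of $p$ with $s\geq k-2$. Then there is a power $Q$ of $r$ such that
\[|n-Q|\leq\frac{p}{p-2}\cdot\frac{n-1}{s}\leq\frac{n-1}{p-2}.\]
\end{theorem}
\begin{proof}
Consider the $\overline{\F}_p$-algebra generated by the coordinates of the $kn$ lines and by the inverses of all non-zero minors of the $3\times kn$ matrix they form. By the Nullstellensatz it has an $\overline{\F}_p$-homomorphism onto $\overline{\F}_p$. This takes the net to a $k$-net with the same order and the same cross-ratios. We may therefore assume that the lines and the parameters $t^{(i)}$ have coordinates in a finite field $\F_{p^f}$. Then the level of a twisted gradient only matters modulo $f$.

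Choose a multiple $J$ of $f$ with $p^{J-1}>n$. Proposition \ref{start} gives a twisted gradient of level $J-1$. Repeated use of Proposition \ref{step} then gives twisted gradients of levels $J-2,\ldots,0$. All of them have degree at most $B$.

Let $\beta$ be the one of level $j$, and $b$ its degree. If $x^{[p^j]}$ is orthogonal to $\langle\beta\rangle$, then $\beta_0\times\beta_1$ is a multiple of this primitive vector, and $p^j\leq 2b<n$. If not, then $\beta_{\tau^{(i)}}\cdot x^{[p^j]}\neq 0$ for some $i$. By (G1) this form vanishes on the $n$ lines of $\lambda_i$, whence
\begin{equation}
\label{lower}
p^j\geq n-b.
\end{equation}
So orthogonality holds at level $0$ and fails at level $J-1$. From now on, let $j$ be a level such that it fails at $j$ and holds at $j-1$, and put $Q=p^j$.

If $\beta'$ is the twisted gradient of level $j-1$, then $x^{[Q]}$ is orthogonal to $\langle(\beta')^{[p]}\rangle$ but not to $\langle\beta\rangle$. Thus case (c) of Proposition \ref{step} occurs. The level $j$ being matched, every cross-ratio $\kappa$ of the net satisfies $\kappa^Q=\kappa$. Hence $Q$ is a power of $r$.

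Let $U$ be a primitive vector proportional to $\beta_0\times\beta_1$, and $m$ its degree. By (\ref{lower}), $m\leq 2b<n-b\leq Q$. We claim that $U\times x^{[Q]}$ is primitive. Otherwise it vanishes on an irreducible curve $\Gamma$, and $U$ and $x^{[Q]}$ define the same morphism from the normalization of $\Gamma$ to the plane. The pull-back of a general line has degree $Q\deg\Gamma$ by the second description and at most $m\deg\Gamma$ by the first, which is impossible.

By (c), there is a non-zero vector of degree $n+b$ orthogonal to both $U$ and $x^{[Q]}$. It is a polynomial multiple of $U\times x^{[Q]}$, and so $Q+m\leq n+b$. Together with (\ref{lower}), this gives $|n-Q|\leq b$.

Finally, let $j+g$ be the lowest level above $j$ at which the descent was not made by case (a), taking $j+g=J$ if there is none. Then $b\leq B/p^{g-1}$. The level $j+g$ is almost matched and the level $j$ is matched. Hence the cross-ratios of some $k-1$ of the points $t^{(i)}$ all lie in $\F_{p^g}$. So $k-1\leq p^g+1$, that is, $p^g\geq s$. Therefore $b\leq pB/s$.
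\end{proof}

Every power of $r$ does occur as an order, as the following standard example shows.

\begin{example}
\label{linear}
Let $r\geq 3$ and $\F_r\subseteq\K$, and let $W\neq 0$ be a finite $\F_r$-subspace of $\K$. For each of the $r+1$ points $(t_0,t_1)$ of $PG(1,r)$, take the lines
\[t_0x_0+t_1x_1+wx_2=0,\qquad w\in W.\]
They form an $(r+1)$-net of order $|W|$, with points $(w_0,w_1,1)$ for $w_0,w_1\in W$, whose cross-ratios generate $\F_r$. In particular, if $q>r$ is a power of $r$, then $PG(2,q)$ contains an $(r+1)$-net of order $q/r$.
\end{example}

\section{Nets of large order in a finite plane}
\label{finite}
In this section the net lies in $PG(2,q)$, and $\K=\overline{\F}_q$. A point is \emph{rational} if it lies in $PG(2,q)$. On a line of the net, the number of rational points which are not points of the net is
\[e=q+1-n.\]
Two lines of the same component meet in such a point, so $e\geq 1$ and $n\leq q$.

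If $n=q$ then each component consists of $q$ lines through a point. The remaining rational line through that point contains no point of the net, so it is the complement of the set of the $q^2$ points of the net. Hence the net consists of $k$ parallel classes of $AG(2,q)$.

\begin{proposition}
\label{fnc}
Let $q$ be odd and $k\geq 4$, or let $k\geq 6$. If $\omega\cdot x^{[q]}=0$ then $n=q$.
\end{proposition}
\begin{proof}
The vector $x\times x^{[q]}$ vanishes precisely at the rational points, each time to order $1$. So we may take $\omega_0=x\times x^{[q]}$, and
\[0\leq\deg h=2n-2-q=n-e-1.\]
With an indeterminate $u$, consider
\[G(x)F(x+ux^{[q]})-F(x)G(x+ux^{[q]}).\]
As $\ell_a(x+ux^{[q]})=\ell_a+u\ell_a^q$ for a rational line, this polynomial vanishes on all lines of the net. The coefficient of $u$ is $\omega\cdot x^{[q]}=0$. The coefficient of $u^2$ has degree $2n+2q-2<6n$, so it is zero for $k\geq 6$. Thus every quotient $\psi=F_t/F_{t'}$ satisfies $\psi(x+ux^{[q]})\equiv\psi(x)$ modulo $u^2$, and modulo $u^3$ if $k\geq 6$.

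Let $O$ be a rational point which is not a point of the net. Let $F_t=0$ be the curve of the pencil through $O$, and $\mu_O$ its multiplicity there. Choose rational coordinates with $O=(1,0,0)$, and compare the terms of lowest degree in $x_1/x_0$ and $x_2/x_0$ in the above congruence. This gives $(1+u)^{\mu_O}\equiv 1$ with the same modulus. Hence $p$ divides $\mu_O$, and $4$ divides $\mu_O$ if $p=2$. In all cases $\mu_O\geq 3$. Since $\omega$ vanishes to order at least $\mu_O-1$ at $O$, the multiplicity of $h$ at $O$ is at least $\mu_O-2\geq 1$.

Let $\mathcal{C}$ be the reduced curve underlying $h=0$, let $d$ be its degree, and $m_O$ its multiplicity at $O$. We have seen that $\mathcal{C}$ has $q^2+q+1-n^2=(2e-1)q+1-(e-1)^2$ rational points. A plane curve of degree $d\leq q$ over $\F_q$ has at most $dq+1$ rational points \cite{serre}. Therefore
\begin{equation}
\label{dlow}
d\geq 2e-1-\frac{(e-1)^2}{q}.
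\end{equation}
Assume, contrary to the assertion, that $e\geq 2$. Then $d>e$ by (\ref{dlow}).

Take a line $\ell$ of the net, and let $O$ range over its $e$ rational points which are not points of the net. Here $\mu_O$ is the number of lines of the net through $O$, so $\sum(\mu_O-1)=n-1$. By (\ref{online}), the restriction of $h$ to $\ell$ vanishes to order exactly $\mu_O-2$ at $O$, and it has no further zeros. This order is not larger than the multiplicity of $h$ at $O$, so $\ell$ is nowhere tangent to $\mathcal{C}$. Consequently
\begin{equation}
\label{sums}
\sum_{O\in\ell}\mu_O=q,\qquad\sum_{O\in\ell}m_O=d,
\end{equation}
and $m_O\geq 2$ for at least one $O\in\ell$.

Put $\varepsilon=d/(2n)$, and let $c\in\{1,2\}$ satisfy $c\varepsilon\leq 2(\sqrt2-1)$. For $m_O\geq 2$, the inequality between the arithmetic and geometric means gives
\[\frac{m_O(m_O-1)}{\mu_O}\geq 2\varepsilon(m_O-1)-\varepsilon^2(\mu_O-c)+\bigl[\,2\varepsilon(\sqrt2-1)-c\varepsilon^2\,\bigr].\]
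The term in square brackets is non-negative, and without it the inequality also holds for $m_O=1$. Summing and using (\ref{sums}),
\[\sum_{O\in\ell}\frac{m_O(m_O-1)}{\mu_O}\geq 2\varepsilon(d-e+\sqrt2-1)-\varepsilon^2\bigl(n-(c-1)(e-1)\bigr).\]
Add these inequalities for the $4n$ lines of four components. The left hand sides add up to at most $\sum_O m_O(m_O-1)$. This does not exceed $d(d-1)$, by B\'ezout's theorem for $\mathcal{C}$ and a general polar of it. After division by $d$ we obtain
\begin{equation}
\label{dup}
2d+(c-1)(e-1)\frac dn\leq 4e+3-4\sqrt2<4e-2.
\end{equation}
Since $d\leq n-e-1$, we have $\varepsilon<1/2$, and $c=1$ is admissible. This gives $d\leq 2e-2$. Hence $3d\leq 2(n-e-1)+2e-2<2n$, so $\varepsilon<1/3$ and $c=2$ is also admissible. On the other hand, (\ref{dlow}) implies $dq\geq 2(e-1)n$, and therefore
\[2d+(e-1)\frac dn\geq 4e-2-\frac{2(e-1)^2}{q}+\frac{2(e-1)^2}{q}=4e-2.\]
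This contradicts (\ref{dup}).
\end{proof}

For $k\geq 6$, the hypothesis of Proposition \ref{fnc} holds in a wider range than a direct count of lines shows. This depends on the following complement to Proposition \ref{prA}, valid in every positive characteristic.

\begin{lemma}
\label{Rr}
If $k\geq 6$ and $R$ is as in Proposition \ref{prA}, then $R\geq r$.
\end{lemma}
\begin{proof}
Let $m=\deg A$, so that $Rm\leq 2n-2$. Take a point $P$ of the net, and choose coordinates with $P=(1,0,0)$ and $x=(1,y,z)$. As $\omega_0=x\times A^{[R]}$ vanishes to order $1$ at $P$, we have $A_0(P)\neq 0$ and $A_1(P)=A_2(P)=0$. Let $l$ be the smaller of the orders of $A_1,A_2$ at $P$, and let $L_1,L_2$ be their terms of degree $l$. By (\ref{online}), the first coordinate $yA_2^R-zA_1^R$ of $\omega_0$ vanishes on the $k$ lines of the net through $P$. Hence so does the non-zero binary form
\[\Phi=yL_2^R-zL_1^R.\]
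In particular, $lR+1\geq k$. Moreover, if $l\leq 2$ then $L_1,L_2$ are linearly independent, since otherwise $\Phi$ has at most three distinct factors.

If $l=1$ for some $P$, then a projectivity takes the $R$-th powers of the directions of these $k$ lines to the directions themselves. All cross-ratios then lie in $\F_R$, and we are done.

Assume that $l\geq 2$ at every point of the net. The vector $A\times\partial_\xi A$ has degree $2m-1$ and vanishes to order at least $l-1$ at $P$. We show by Lemma \ref{vanish} that it is zero. By Lemma \ref{power}, this contradicts the choice of $A$.

For $R\geq 4$ we have $2m-1<n$. For $R\leq 3$ we have $2m-1<2n$, and it suffices to prove that $l\geq 3$. If $R=2$ this follows from $lR+1\geq 6$. If $R=3$, the forms $\det(A,\partial_\xi A,\partial_{\xi'}A)$ have degree $3m-2<2n$ and vanish to order at least $2$ at every point of the net. So they are zero. For $l=2$ the Jacobian of $L_1,L_2$ would then vanish, and $L_1/L_2$ would be a cube. This is impossible for two independent quadratic forms.
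\end{proof}

\begin{theorem}
\label{gap}
Consider a $k$-net of order $n$ in $PG(2,q)$ which does not consist of $k$ parallel classes of $AG(2,q)$, and let $\F_r$ be the field generated by its cross-ratios.
\begin{enumerate}
\item[\rm(i)] If $q$ is odd and $k\geq 4$, then $n\leq (q-1)/(k-2)$.
\item[\rm(ii)] If $k\geq 6$, then $n\leq(q-1)/(r-1)\leq (q-1)/(k-2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $n<q$, so $\omega\cdot x^{[q]}\neq 0$ by Proposition \ref{fnc}. By (\ref{online}), this form vanishes on all lines of the net. Hence $kn\leq 2n-1+q$, which is (i).

For (ii), write $\omega_0=x\times A^{[R]}$ as in Proposition \ref{prA}, and let $m=\deg A$. Then $Rm\leq 2n-2$, and $A^{[R]}$ is not proportional to $x^{[q]}$. By (\ref{online}), $a^{[1/R]}\cdot A$ vanishes on $\ell_a$ for every line $\ell_a$ of the net. Here we take $a\in\F_q^3$.

Suppose that $R\geq q$. Then $a\cdot A^{[R/q]}$ vanishes on $\ell_a$, and so the non-zero vector $x\times A^{[R/q]}$ vanishes at every point of the net. Its degree is $1+Rm/q<3\leq n$, contradicting Lemma \ref{vanish}.

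Thus $R<q$. On $\ell_a$, both $A$ and $x^{[q/R]}$ are orthogonal to $a^{[1/R]}$. Hence the non-zero vector $A\times x^{[q/R]}$ is proportional to $a^{[1/R]}$ on $\ell_a$, and it vanishes at every point of the net. By Lemma \ref{vanish} it equals $\beta_v$, where $\beta$ is a pair of vectors of degree $b=m+q/R-n$. Choose $i$ with $\beta_{t^{(i)}}\neq 0$. This vector is proportional to $a^{[1/R]}$ on each $\ell_a\in\lambda_i$. So the form $x\cdot(\beta_{t^{(i)}})^{[R]}$, which is non-zero by Lemma \ref{power}, vanishes on $n$ lines. Therefore $Rb\geq n-1$, and
\[q=Rn+Rb-Rm\geq Rn+(n-1)-(2n-2)=(R-1)n+1.\]
Now (ii) follows from Lemma \ref{Rr} and $k\leq r+1$.
\end{proof}

\begin{example}
The classical $4$-net of order $3$, see \cite[Example 3.2]{knp}, exists over every field containing a primitive third root of unity. In $PG(2,7)$ it attains the bound in (i). In $PG(2,4)$ it exceeds that bound, so the hypothesis that $q$ is odd cannot be omitted for $k=4$.
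\end{example}

\end{document}
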